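\documentclass[10pt,twoside]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dff}[thm]{Definition}
\numberwithin{equation}{section}

\def\mbf{\mathbf}
\def\W{\mathbf{W}}
\def\ZZ{\mathbf{Z}}
\def\QQ{\mathbf{Q}}
\def\FF{\mathbf{F}}
\def\OO{\mathcal{O}}
\def\m{\mathfrak{m}}
\def\rr{\mathfrak{r}}
\def\ab{\mathrm{ab}}
\def\Hom{\mathrm{Hom}}
\def\sS{\mathsf{S}}
\def\sP{\mathsf{P}}
\def\sQ{\mathsf{Q}}
\def\sK{\mathsf{K}}
\def\sF{\mathsf{F}}
\def\la{\langle}
\def\ra{\rangle}

\title{\sc Reduced and Noetherian Witt-Burnside rings\\ attached to pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dress and Siebeneicher attached to every profinite group $G$ a functor $\W_G$ extending the Witt vector construction. For a field $k$ of characteristic $p$, Miller proved that $\W_{\ZZ_p^2}(k)$ is reduced and that $\W_{\ZZ_p^d}(k)$ is not Noetherian for $d\geq 2$. We extend both theorems to a classification over all pro-$p$ groups, finitely generated or not. The ring $\W_G(k)$ is reduced if and only if $G$ is torsion-free abelian, and for nontrivial $G$ this is also equivalent to the absence of $p$-torsion in $\W_G(k)$. For infinite $G\not\cong\ZZ_p$, the maximal ideal of $\W_G(k)$ is never finitely generated.

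\medskip
\noindent Mathematics Subject Classification: 13F35, 19A22, 20E18.

\noindent Keywords and Phrases: Witt vectors, Burnside rings, pro-$p$ groups, reduced rings.
\end{abstract}

\section{Introduction}

This article answers two questions about the functors $\W_G$ of A.~Dress and C.~Siebeneicher \cite{DS}: for which pro-$p$ groups $G$ are their values in characteristic $p$ reduced, and for which are they Noetherian? These functors give the $p$-typical Witt vectors when $G=\ZZ_p$ and the big Witt vectors when $G=\widehat{\ZZ}$, and $\W_G(\ZZ)$ is the completed Burnside ring of $G$. J.~Elliott \cite{Ell} compared their several constructions, and M.~Brun \cite{Bru} related them to Tambara functors.

Let $G$ be a pro-$p$ group and $k$ a field of characteristic $p$. The ring structure of $\W_G(k)$ was taken up by L.~E.~Miller \cite{Mil}. He showed that $\W_G(k)$ is local, that the maximal ideal of $\W_{\ZZ_p^d}(k)$ is not finitely generated for $d\geq 2$, and that $\W_{\ZZ_p^2}(k)$ is reduced \cite[Thms.~2.16, 4.5, 5.17]{Mil}. In \cite{MilD} he showed that the ring attached to the infinite pro-$2$ dihedral group is neither coherent nor reduced, and he recorded the reducedness of $\W_{\ZZ_p^d}(k)$ for $d>2$ as an open question. Miller and B.~Steinhurst \cite{MS} related $\W_{\ZZ_p^2}(k)$ to $p$-adic Lipschitz functions. They showed that $p$ is not a zero divisor in this ring, and that $\W_{\ZZ_p^d}(k)$ has infinite Krull dimension for $d\geq2$.

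Our first result says that among infinite groups the classical case is the only one that can be Noetherian.

\medskip
\noindent{\bf Theorem} (Cf., Theorem~\ref{thm:noeth})
{\it If $G$ is an infinite pro-$p$ group not isomorphic to $\ZZ_p$ and $k$ is a field of characteristic $p$, then the maximal ideal of $\W_G(k)$ is not finitely generated.}
\medskip

The main result determines the groups to which Miller's reducedness theorem extends.

\medskip
\noindent{\bf Theorem} (Cf., Theorem~\ref{thm:main})
{\it For a nontrivial pro-$p$ group $G$ and a field $k$ of characteristic $p$, the following are equivalent: $\W_G(k)$ is reduced; $\W_G(k)$ has no $p$-torsion; $G$ is torsion-free abelian.}
\medskip

So $\W_{\ZZ_p^d}(k)$ is reduced for every $d$, while every nonabelian pro-$p$ group, free groups included, produces nilpotent elements. The restriction on the coefficients can be removed as well.

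\medskip
\noindent{\bf Theorem} (Cf., Theorem~\ref{thm:rings})
{\it For a pro-$p$ group $G$ and a commutative ring $A$, the ring $\W_G(A)$ is reduced if and only if $A$ is reduced and either $A$ has no $p$-torsion or $G$ is torsion-free abelian.}
\medskip

Most of the work lies in finding torsion in $\W_G(\FF_p)$ for an arbitrary nonabelian $G$. We have two sources of it, both read off from the abelianizations of open normal subgroups $N$. The first is a torsion element of $N^{\ab}$ which survives in a central quotient of $N$ of order $p$. The second is a lattice in $N^{\ab}$ which mixes trivial and nontrivial representations of $G$. For odd $p$, every nonabelian group has one or the other. For $p=2$, the only nonabelian groups that can escape both are products of one particular three-dimensional group with an abelian group, and we treat that group by hand. Profinite groups which are not pro-$p$ are not considered here.

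Section~\ref{sec:prelim} describes $\W_G(\FF_p)$ in terms of marks and identifies its $p$-torsion with the kernel of an explicit operator. Section~\ref{sec:frame} computes this operator for the exceptional group. Section~\ref{sec:noeth} contains the result on finite generation. Section~\ref{sec:torsion} constructs torsion in general, and Section~\ref{sec:reduced} completes the classification of the reduced rings.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a pro-$p$ group and $k$ is a field of characteristic $p$. Subgroups are closed, and the notations $\la S\ra$, $G'$, $G^{\ab}$ and $\Phi(G)$ are meant topologically. We write $C_p$ for the group of order $p$. We use freely that a torsion-free abelian pro-$p$ group is a product of copies of $\ZZ_p$, and so is projective among abelian pro-$p$ groups.

The {\it frame} of $G$ is the set of isomorphism classes of finite transitive $G$-sets $G/H$, or equivalently of conjugacy classes $(H)$ of open subgroups. For open subgroups $K$ and $H$ put
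$$\varphi_K(G/H)=\#(G/H)^K,\qquad \nu(K)=\varphi_K(G/K)=[N_G(K):K].$$
Note that $p\mid\varphi_K(G/H)$ whenever $H\neq G$. An element of $\W_G(A)$ is a family $\mbf a=(a_H)$ in $A$ indexed by the frame. The ring structure is the unique functorial one for which all the {\it ghost components}
$$W_K(\mbf a)=\sum_{(H)}\varphi_K(G/H)\,a_H^{[G:K]/[G:H]}$$
are ring homomorphisms. They are jointly injective if $A$ has no $p$-torsion. Let $\omega_H(a)$ be the vector with coordinate $a$ at $(H)$ and $0$ elsewhere. By \cite[Thm.~2.8]{Mil},
\begin{equation}\label{eq:teich}
\omega_G(a)\,\mbf b=(a^{[G:H]}b_H)_{(H)}.
\end{equation}

One direction of the following lemma is essentially \cite[Lem.~2.11]{Mil}.

\begin{lem}\label{lem:kernel}
Let $R$ be a ring without $p$-torsion and $\mbf a\in\W_G(R)$. All coordinates of $\mbf a$ lie in $pR$ if and only if $W_K(\mbf a)\in p\nu(K)R$ for every open subgroup $K$.
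\end{lem}
\begin{proof}
Put $n=[G:K]/[G:H]$ and suppose $(G/H)^K$ is nonempty. The group $N_G(K)/K$ acts on this set with stabilizers of order at most $n$, so $\nu(K)$ divides $n\varphi_K(G/H)$. Since $pn$ divides $p^n$, the $(H)$-term of $W_K(\mbf a)$ lies in $p\nu(K)R$ whenever $a_H\in pR$. This proves one implication. For the other, suppose $a_K\notin pR$ with $[G:K]$ minimal. Then $W_K(\mbf a)\equiv\nu(K)a_K\not\equiv0 \bmod p\nu(K)R$.
\end{proof}

\begin{cor}\label{cor:psi}
Let $\OO$ be the ring of $p$-typical Witt vectors of an algebraic closure $\bar k$ of $k$, with Teichm\"uller map $[\,\cdot\,]$. For each open subgroup $K$, the map
$$\psi_K\colon\W_G(k)\to\OO/p\nu(K)\OO,\qquad \psi_K(\mbf a)=\sum_{(H)}\varphi_K(G/H)\,\big[a_H^{1/[G:H]}\big]$$
is a ring homomorphism.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:kernel}, $W_K$ modulo $p\nu(K)$ factors through the surjection $\W_G(\OO)\to\W_G(\bar k)$. Evaluate it on the lift $([a_H])$ of $\mbf a$, and apply the $(-n)$-th power of the Frobenius automorphism of $\OO$, where $p^n=[G:K]$.
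\end{proof}

\subsection{The Burnside ring}

By \cite{DS}, $\W_G(\ZZ)$ is the completed Burnside ring $\Omega(G)$ of formal, possibly infinite, sums $x=\sum_{(H)} n_H[G/H]$ with $n_H\in\ZZ$. The ghost components are the {\it marks} $\varphi_K(x)=\sum n_H\varphi_K(G/H)$. Write $\bar x$ for the image of $x$ under the surjection $\Omega(G)\to\W_G(\FF_p)$. Lemma~\ref{lem:kernel} says that
\begin{equation}\label{eq:zero}
\bar x=0\iff p\nu(K)\mid\varphi_K(x)\ \text{ for all open }K.
\end{equation}

We need four standard facts. They are usually stated for finite groups, and they pass to $G$ because $\Omega(G)=\varprojlim\Omega(G/U)$ over the open normal subgroups $U$.
\begin{enumerate}
\item[(B1)] (Dress's congruences \cite[\S1.3]{tD}.) A conjugation invariant integer valued function $y$ on open subgroups is the mark function of an element of $\Omega(G)$ if and only if $\nu(L)$ divides $\sum_{gL\in N_G(L)/L}y(\la g,L\ra)$ for all open $L$.
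\item[(B2)] (Induction.) If $N$ is open and normal and $y\in\Omega(N)$, there is an element of $\Omega(G)$ whose mark at $K$ is $\sum_{g\in G/N}\varphi_{K^g}(y)$ if $K\subset N$, and $0$ otherwise.
\item[(B3)] (Multiplicative induction \cite[\S5.13]{tD}.) If $Z$ is a subgroup of $G$ and $y\in\Omega(Z)$, there is an element of $\Omega(G)$ whose mark at $K$ is $\prod_{g\in K\backslash G/Z}\varphi_{Z\cap K^g}(y)$.
\item[(B4)] (Gluck \cite{Gl}, Yoshida \cite{Yo}.) Let $\mu$ be the M\"obius function of the poset of open subgroups. The formal sum $\varepsilon_K=\sum_{L\subset K}\mu(L,K)[K:L]^{-1}[G/L]$ has mark $\nu(K)$ at the conjugates of $K$ and mark $0$ elsewhere. By P.~Hall \cite{Hall}, $\mu(L,K)=(-1)^rp^{r(r-1)/2}$ if $L\lhd K$ and $K/L\cong C_p^r$, and $\mu(L,K)=0$ otherwise.
\end{enumerate}

\subsection{Torsion}

\begin{lem}\label{lem:square}
Let $G\neq1$ and $x\in\Omega(G)$ with $p\bar x=0$. Then every mark $\varphi_K(x)$ is divisible by $\nu(K)$ and by $p$, and $\bar x^2=0$.
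\end{lem}
\begin{proof}
By (\ref{eq:zero}), $\nu(K)\mid\varphi_K(x)$. We have $p\mid\nu(K)$ for $K\neq G$, and all marks of $x$ are congruent modulo $p$, so all are divisible by $p$. Hence $p\nu(K)\mid\varphi_K(x)^2$.
\end{proof}

\begin{lem}\label{lem:factor}
Let $G=G_1\times G_2$ with $G_1\neq1$. If $\W_{G_1}(\FF_p)$ has $p$-torsion, then so does $\W_G(\FF_p)$.
\end{lem}
\begin{proof}
Take $y\in\Omega(G_1)$ with $\bar y\neq0=p\bar y$, and let $x\in\Omega(G)$ be given by (B3). For $K$ open in $G$ put $K_1=K\cap G_1$ and $c=[G:KG_1]$, and let $\nu_1$ denote $\nu$ computed in $G_1$. Then $\varphi_K(x)=\varphi_{K_1}(y)^c$, which is divisible by $p^{c-1}\nu_1(K_1)$ by Lemma~\ref{lem:square}. Since $\nu(K)\leq c\,\nu_1(K_1)\leq p^{c-1}\nu_1(K_1)$, we get $p\bar x=0$. For $K=K_1\times G_2$ we have $\varphi_K(x)=\varphi_{K_1}(y)$ and $\nu(K)=\nu_1(K_1)$, so $\bar x\neq0$.
\end{proof}

\begin{dff}
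For an open subgroup $K$, define a formal $\FF_p$-linear combination of conjugacy classes by
$$\partial K=\sum_{K/L\cong C_p}(L)\;-\sum_{K/L\cong C_p^2}(L),$$
where $L$ runs over open normal subgroups of $K$. Extend $\partial$ linearly to all formal, possibly infinite, $\FF_p$-linear combinations of classes.
\end{dff}

This makes sense because an open subgroup lies in only finitely many subgroups. If $K\lhd G$, the subgroups $L$ which are not normal in $G$ fall into orbits of length divisible by $p$. In that case {\it only the $L$ which are normal in $G$ contribute to $\partial K$}.

The next result comes from looking at the denominators in (B4), which were studied for finite groups by Kratzer and Th\'evenaz \cite{KT}.

\begin{thm}\label{thm:partial}
The ring $\W_G(\FF_p)$ has $p$-torsion if and only if $\partial f=0$ for some $f\neq0$.
\end{thm}
\begin{proof}
By (\ref{eq:zero}), the $x\in\Omega(G)$ with $p\bar x=0$ are the sums $\sum_{(K)} f_K\varepsilon_K$, $f_K\in\ZZ$, whose coefficients are integers. Such an $x$ has $\bar x=0$ exactly when $p$ divides every $f_K$. If $K/L\cong C_p^r$, the coefficient $\mu(L,K)/[K:L]=(-1)^rp^{r(r-3)/2}$ equals $-1/p$ for $r=1$ and $1/p$ for $r=2$, and it is an integer for all other $r$. So $\sum f_K\varepsilon_K$ has integer coefficients if and only if $\partial\sum f_K(K)=0$.
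\end{proof}

\section{The Frame of $\ZZ_2^2\rtimes\ZZ_2$}\label{sec:frame}

In this section $p=2$. Let $\Gamma$ be the pro-$2$ group generated by an additively written subgroup $\Delta=\ZZ_2s\oplus\ZZ_2u\oplus\ZZ_2y$ of index $2$ and an element $t$, where $t^2=s$ and conjugation by $t$ fixes $s$ and $u$ and sends $y$ to $u-y$. Thus $\Gamma\cong\ZZ_2^2\rtimes\ZZ_2$, with $t$ interchanging the basis vectors $y$ and $u-y$. The element $e=u-2y=(t-1)y$ is inverted by $t$, and the center of $\Gamma$ is $\ZZ_2s\oplus\ZZ_2u$.

Let $\Lambda$ be an open subgroup of the center, $\Lambda_*$ a subgroup of index $2$ in $\Lambda$, and $j\geq0$. We have open normal subgroups of $\Gamma$
$$S_j(\Lambda)=\Lambda+\ZZ_22^je,\qquad P_j(\Lambda,\Lambda_*)=\{v+n2^je: v\in\Lambda,\ n\in\ZZ_2,\ n\text{ is even}\Leftrightarrow v\in\Lambda_*\}.$$

\begin{lem}\label{lem:SP}
With $\Lambda'$ and $\Lambda''$ running over the subgroups of index $2$ in $\Lambda$ and $\Lambda_*$ respectively,
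\begin{align*}
\partial S_j(\Lambda)&=S_{j+1}(\Lambda)+S_j(2\Lambda)+\sum_{\Lambda'}\big(S_j(\Lambda')+S_{j+1}(\Lambda')+P_j(\Lambda,\Lambda')+P_j(\Lambda',2\Lambda)\big),\\
\partial P_j(\Lambda,\Lambda_*)&=S_{j+1}(\Lambda_*)+\sum_{\Lambda'\neq\Lambda_*}P_j(\Lambda',2\Lambda)+S_{j+1}(2\Lambda)+\sum_{\Lambda''\neq2\Lambda}P_{j+1}(\Lambda_*,\Lambda'').
\end{align*}
\end{lem}
\begin{proof}
We list the $t$-stable planes and lines modulo $2$. On $S_j(\Lambda)/2S_j(\Lambda)\cong\FF_2^3$ the action is trivial, and the first formula lists all seven planes and all seven lines.

Let $P=P_j(\Lambda,\Lambda_*)$ and $d=2^{j+1}e$. The projection $P\to\Lambda$ has kernel $\ZZ_2d=(t-1)P$. So the stable subgroups of index $2$ are the preimages of the three $\Lambda'$, which are the first three terms. Choose $v\in\Lambda\setminus\Lambda_*$ and $w\in\Lambda_*\setminus2\Lambda$, so that $2P=\la2v+d,2w,2d\ra$. The nonzero fixed vectors of $P/2P$ are $d$, $w$ and $w+2v$. They give the last three terms.
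\end{proof}

For $n\geq0$ and $c\in\ZZ$ let $\Lambda_{n,c}=\la s+cu,\,2^nu\ra$, which depends only on $c$ modulo $2^n$. For $n\geq1$, its subgroups of index $2$ are $\Lambda_{n+1,c}$, $\Lambda_{n+1,c+2^n}$ and $2\Lambda_{n-1,c}$. We also need some subgroups not contained in $\Delta$. For $n,j\geq1$ put $g=t\cdot(cy)$, $b=2^{n-1}u$ and $d=2^je$, and define
$$K^0_{n,c,j}=\la g,\,b,\,d\ra,\qquad K^1_{n,c,j}=\la g,\,b+d/2,\,d\ra .$$

\begin{lem}\label{lem:K}
With $\Lambda=\Lambda_{n-1,c}$ and $\Lambda_*=\Lambda_{n,c}$,
$$\partial(K^0_{n,c,j}+K^1_{n,c,j})=S_j(\Lambda)+S_{j+1}(\Lambda)+P_{j-1}(\Lambda,\Lambda_*)+P_j(\Lambda,\Lambda_*).$$
\end{lem}
\begin{proof}
We omit subscripts. Since $g^2=s+cu$, we have $K^0\cap\Delta=S_j(\Lambda)$ and $K^1\cap\Delta=P_{j-1}(\Lambda,\Lambda_*)$.

The Frattini subgroup of $K^0$ is $\la g^2,2b,2d\ra$, and $g,b,d$ form a basis of the quotient. Conjugation by $d/2$ normalizes $K^0$. On the quotient it fixes $b$ and $d$ and sends $g$ to $gd$. Subspaces which are not stable under this involution cancel in conjugate pairs, and the stable ones are those which lie in $\la b,d\ra$ or contain $d$. Hence
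$$\partial K^0=K^0\cap\Delta+\la g,2b,d\ra+\la gb,2b,d\ra+\la g^2,2b,d\ra+\la g^2,b,2d\ra+\la g^2,b+d,2d\ra.$$
The Frattini subgroup of $K^1$ is $\la g^2,2b,d\ra$, of index $4$, so
$$\partial K^1=K^1\cap\Delta+\la g,2b,d\ra+\la g\cdot(b+d/2),2b,d\ra+\la g^2,2b,d\ra.$$
The third terms of these two formulas are conjugate under $2^{j-1}y$. Add the formulas, and note that $\la g^2,b,2d\ra=S_{j+1}(\Lambda)$ and $\la g^2,b+d,2d\ra=P_j(\Lambda,\Lambda_*)$.
\end{proof}

\begin{thm}\label{thm:Gamma}
The ring $\W_\Gamma(\FF_2)$ has $2$-torsion.
\end{thm}
\begin{proof}
For $n\geq1$ form the following sums over $0\leq c<2^n$:
\begin{align*}
\sS_{n,j}&=\sum S_j(\Lambda_{n,c}),&\sP_{n,j}&=\sum P_j(\Lambda_{n-1,c},\Lambda_{n,c}),\\
\sQ_{n,j}&=\sum P_j(\Lambda_{n,c},2\Lambda_{n-1,c}),&\sK_{n,j}&=\sum(K^0_{n,c,j}+K^1_{n,c,j}).
\end{align*}
Let $\widetilde\sS_{n,j}$ and $\widetilde\sP_{n,j}$ be the sums obtained by replacing each lattice $\Lambda$ by $2\Lambda$. When we sum Lemmas~\ref{lem:SP} and~\ref{lem:K} over $c$, each term that depends only on $\Lambda_{n-1,c}$ occurs twice and cancels. What remains is
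\begin{align*}
\partial\sS_{n,j}&=\sS_{n,j+1}+\widetilde\sS_{n,j}+\sS_{n+1,j}+\sS_{n+1,j+1}+\sP_{n+1,j}+\sQ_{n,j}+\sQ_{n+1,j}+\widetilde\sP_{n,j},\\
\partial\sQ_{n,j}&=\sQ_{n+1,j}+\widetilde\sS_{n,j+1}+\widetilde\sP_{n,j+1},\\
\partial\sP_{n,j}&=\sS_{n,j+1}+\sQ_{n,j}+\sP_{n+1,j+1},\\
\partial\sK_{n,j}&=\sP_{n,j-1}+\sP_{n,j}.
\end{align*}
In terms of $\sF_{n,j}=\sQ_{n,j}+\sS_{n,j+1}$, the first three formulas give
$$\partial\sF_{n,j}=\sF_{n+1,j}+\sF_{n,j+1}+\sF_{n+1,j+1}+\sP_{n+1,j+1},\qquad \partial\sP_{n,j}=\sF_{n,j}+\sP_{n+1,j+1}.$$
Therefore $\partial$ kills
$$f=\sF_{1,0}+\sP_{2,0}+\sP_{1,1}+\sP_{2,1}+\sK_{2,2}+\sK_{3,2}.$$
The normal subgroup $S_1(\Lambda_{1,0})$ occurs exactly once in $f$, so $f\neq0$ and Theorem~\ref{thm:partial} applies.
\end{proof}

\section{$\W_G(k)$ is not Noetherian for infinite $G\not\cong\ZZ_p$}\label{sec:noeth}

Let $\m=\{\mbf a:a_G=0\}$ be the maximal ideal of $\W_G(k)$. Miller detects elements outside $\m^2$ by comparing the coordinates at two ``linked'' $G$-sets. We follow this idea but compare the maps $\psi_K$ instead, which allows much more freedom in choosing the pair.

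\begin{lem}\label{lem:pairs}
Let $G$ be infinite and not isomorphic to $\ZZ_p$, and let $N$ be an open normal subgroup. There are open subgroups $K$ and $L$ such that $KN=LN$, $\nu(K)\leq\nu(L)$, and $L$ is not conjugate to a subgroup of $K$.
\end{lem}
\begin{proof}
Suppose $N$ is not procyclic. It has a subgroup of index $p$ which is normal in $G$, and it has a second subgroup of index $p$. These are not conjugate, and we label them so that $\nu(K)\leq\nu(L)$.

Suppose $N=\la x\ra\cong\ZZ_p$ is central. Then $G'$ is finite by Schur's theorem. Either $G'\neq1$, or $G$ is abelian with nontrivial torsion, and in both cases $G$ has a central element $z$ of order $p$. Take $K=\la xz\ra$ and $L=\la x^p,z\ra$. These are distinct central subgroups of the same index.

Finally, suppose $N\cong\ZZ_p$ is not central. Then $p=2$ and some $t\in G$ inverts $N$, so $\la t\ra\cap N=1$. Let $K_i=\la t\ra N^{2^i}$. If $x\in N$ normalizes $K_i$, then $x^2\in K_i\cap N=N^{2^i}$. Hence $\nu(K_i)\leq2[G:N]$ for all $i$. Choose $i<j$ with $\nu(K_i)=\nu(K_j)$, and take $K=K_j$ and $L=K_i$.
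\end{proof}

\begin{thm}\label{thm:noeth}
If $G$ is infinite and not isomorphic to $\ZZ_p$, then $\m/\m^2$ is infinite dimensional over $k$, so $\m$ is not finitely generated. For perfect $k$, the ring $\W_G(k)$ is Noetherian if and only if $G$ is finite or $G\cong\ZZ_p$.
\end{thm}
\begin{proof}
Given $N$, choose $K$ and $L$ as in Lemma~\ref{lem:pairs} and put $d_H=\varphi_K(G/H)-\varphi_L(G/H)$. Then $d_H=0$ for $H\supset N$, and $d_K=\nu(K)$. Let $p^j$ be the largest power of $p$ dividing every $d_H$, so that $p^j\leq\nu(K)\leq\nu(L)$. Define
$$\delta_N\colon\W_G(k)\to\bar k,\qquad\delta_N(\mbf a)=\sum_{(H)}\frac{d_H}{p^j}\,a_H^{1/[G:H]}.$$
By Corollary~\ref{cor:psi}, $\psi_K$ and $\psi_L$ give ring homomorphisms to $\OO/p^{j+1}\OO$. Both reduce modulo $p$ to $\mbf a\mapsto a_G$, and their difference is $p^j\delta_N$. Thus $\delta_N$ is additive and
$$\delta_N(\mbf{ab})=a_G\delta_N(\mbf b)+b_G\delta_N(\mbf a).$$
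So $\delta_N$ induces a $k$-linear map $\m/\m^2\to\bar k$. It kills $\omega_H(1)$ for every $H\supset N$, but not for every $H$.

Now choose recursively $N_1\supset N_2\supset\cdots$ and $H_1,H_2,\ldots$ with $\delta_{N_i}(\omega_{H_i}(1))\neq0$ and $N_{i+1}\subset H_i$. Then $\delta_{N_l}(\omega_{H_i}(1))=0$ for $l>i$, so the elements $\omega_{H_i}(1)\in\m$ are linearly independent in $\m/\m^2$.

Let $k$ be perfect. Then $\W_{\ZZ_p}(k)$ is a discrete valuation ring. If $G$ is finite, list the frame in order of increasing size. The vectors whose first $i$ coordinates vanish form an ideal, and by (\ref{eq:teich}) the successive quotients of these ideals are simple modules. So $\W_G(k)$ has finite length.
\end{proof}

\section{Torsion in $\W_G(\FF_p)$}\label{sec:torsion}

Let $I$ be the augmentation ideal of $\ZZ_p[G]$ and let $\rr=(p)+I$. For a normal subgroup $Z$ of $G$ we write $\rr Z$ for the closure of $Z^p[Z,G]$, and $\rr^2Z=\rr(\rr Z)$. The two uses of $\rr$ agree when $Z$ is abelian. Nakayama's lemma holds in the following form: if $X\subset Z$ are normal in $G$ and $X\cdot\rr Z=Z$, then $X=Z$. In particular $\rr Z\neq Z$ for $Z\neq1$. Since $\rr(ZU)\subset(\rr Z)U$ for $U$ open and normal, we also have
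\begin{equation}\label{eq:open}
z\in Z\setminus\rr Z\ \Longrightarrow\ z\notin\rr(ZU)\ \text{ for all sufficiently small open normal }U.
\end{equation}

\subsection{Abelianizations}

\begin{thm}\label{thm:cycles}
Let $N$ be an open normal subgroup of $G$, and suppose some $z\in N\setminus\rr N$ has finite order in $N^{\ab}$. Then $\W_G(\FF_p)$ has $p$-torsion.
\end{thm}
\begin{proof}
For $K$ open in $N$, let $c(K)$ be the number of cycles of $z$ on $N/K$. Define
$$y(K)=\begin{cases}p&\text{if $p$ is odd and }c(K)=1,\\ 2&\text{if $p=2$ and $c(K)$ is odd},\\0&\text{otherwise.}\end{cases}$$

We first show that $y$ is the mark function of an element of $\Omega(N)$. For $p=2$ we have $y=1-(-1)^c$, and $(-1)^c$ is a mark function by (B3) applied to $-1\in\Omega(\la z\ra)$.

For odd $p$ we check (B1). Let $L$ be open in $N$, and put $M=N_N(L)$ and $W=M/L$. If $z$ is not transitive on $N/M$, every term of the sum in (B1) is zero. Otherwise, let $h\in W$ be the image of $z^{[N:M]}\in M$. Then $z$ is transitive on $N/\la g,L\ra$ exactly when $\la h\ra\la g\ra=W$, so the sum is
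$$p\cdot\#\{g\in W:\la h\ra\la g\ra=W\}.$$
Suppose this is nonzero. Then $W/W^p$ has order at most $p^2$, so it is abelian and $W$ is powerful. A powerful $p$-group generated by $h$ and $g$ is equal to $\la h\ra\la g\ra$ \cite[Cor.~2.8]{DDMS}. So we are counting the $g$ with $\la h,g\ra=W$. These form a union of cosets of $\la h\ra\Phi(W)$, a subgroup of index at most $p$. Hence the sum is divisible by $\#W$, as required.

Next let $q$ be the order of $z$ in $N^{\ab}$. We claim that
\begin{equation}\label{eq:bounded}
y(K)\neq0\ \Longrightarrow\ [N_N(K):K]\leq q.
\end{equation}
Put $M=N_N(K)$ and $W=M/K$. Let the cycles of $z$ on $N/M$ have representatives $g_iM$ and lengths $m_i$, and let $h_i\in W$ be the image of $g_i^{-1}z^{m_i}g_i$. Counting the cycles above each one gives $c(K)=\sum_i[W:\la h_i\ra]$. Suppose $y(K)\neq0$ and $W\neq1$. For odd $p$ there is a single $h_i$, and it generates $W$. For $p=2$, an odd number of the $h_i$ generate $W$. In both cases $W$ is cyclic and generated by $\prod h_i$. This product is the image of $z$ under the transfer $N^{\ab}\to M^{\ab}\to W$, which proves (\ref{eq:bounded}).

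Finally, let $x\in\Omega(G)$ be induced from $y$ as in (B2). By (\ref{eq:bounded}), $\varphi_K(x)\neq0$ implies $\nu(K)\leq q[G:N]$. So $pq[G:N]\,\bar x=0$ by (\ref{eq:zero}). Since $z\notin\rr N$, there is an open subgroup $K\lhd G$ of index $p$ in $N$ with $z\notin K$. For this subgroup $\varphi_K(x)=p[G:N]=\nu(K)$, so $\bar x\neq0$.
\end{proof}

\begin{cor}\label{cor:infinite}
Suppose $\W_G(\FF_p)$ has no $p$-torsion.
\begin{enumerate}
\item[$(a)$] If $Z\lhd G$ and $z\in Z\setminus\rr Z$, then $z$ has infinite order in $(ZU)^{\ab}$ for all sufficiently small open normal $U$.
\item[$(b)$] The group $G^{\ab}$ is torsion-free.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) follows from (\ref{eq:open}) and Theorem~\ref{thm:cycles}. Taking $N=G$ in that theorem shows that every torsion element of $G^{\ab}$ is $p$ times another element, which is again torsion. So the torsion lies in $\bigcap_np^nG^{\ab}=0$.
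\end{proof}

\subsection{Lattices}

A {\it lattice} is a free $\ZZ_p$-module of finite rank on which $G$ acts through a finite quotient. For a submodule $C$ of finite index in a lattice and $i=1,2$, let $D_iC$ be the formal sum of the submodules $C_0\subset C$ with $C/C_0\cong C_p^i$ as a group. Every such $C_0$ contains $\rr^2C$.

\begin{dff}
A {\it relation} in a lattice $B$ is a nonzero formal $\FF_p$-linear combination $f=\sum f_C\,C$ of proper submodules $C$ satisfying $\rr C=\rr B$, such that $D_1f=D_2f=0$.
\end{dff}

The next theorem needs no information about $G$ beyond the lattice itself. The reason is that a lattice is isomorphic to its multiples by powers of $p$, and these multiples lift far enough up the commutator subgroup.

\begin{thm}\label{thm:lift}
Let $N$ be an open normal subgroup of $G$. If some submodule $B\subset N^{\ab}$ is a lattice with a relation, then $\W_G(\FF_p)$ has $p$-torsion.
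\end{thm}
\begin{proof}
{\it Step 1. There are an open normal subgroup $M\subset N$ and a $G$-equivariant homomorphism $\theta\colon B\to M/\rr^2M$ such that the induced map $B/\rr B\to M/\rr M$ is injective.}

Put $J=N'$ and $\bar J=J/\rr^2J$. The group $\bar J$ has exponent dividing $p^2$. The rule $g\mapsto[\,\cdot\,,g]$ is a homomorphism from $G$ to the elementary abelian group $\Hom(\bar J,\rr J/\rr^2J)$, so $\Phi(G)$ centralizes $\bar J$. Let $X$ be the preimage of $pB$ in $N/\rr^2J$. It lies in the image of $\Phi(G)$, so $\bar J$ is central in $X$, and $X/\bar J=pB$ is abelian. As $p^2$ divides $\binom{p^3}{2}$, the map $x\mapsto x^{p^3}$ is a $G$-equivariant endomorphism of $X$ which kills $\bar J$.

Let $Z$ be the preimage of $p^4B$ in $N$. Composing the resulting map on $pB$ with multiplication by $p$ gives an equivariant homomorphism $B\to Z/\rr^2J$. Its composite with the projection to $Z/J=p^4B$ is multiplication by $p^4$, an isomorphism. Hence the finite group $B/\rr B$ injects into $Z/\rr Z$. By (\ref{eq:open}), it injects into $M/\rr M$ for $M=ZU$ with $U\subset N$ small enough. Let $\theta$ be the composite $B\to Z/\rr^2J\to M/\rr^2M$. Since $M\subset N$ acts trivially on $B$, the image of $\theta$ is central in $M/\rr^2M$.

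\smallskip
{\it Step 2. Transporting the relation.} Let $f=\sum f_C\,C$ be a relation in $B$. Call an open subgroup $K$ {\it admissible} if $\rr M\subset K\subset M$, the images of $K$ and $B$ together generate $M/\rr^2M$, and $C(K)=\theta^{-1}(K/\rr^2M)$ satisfies $f_{C(K)}\neq0$. Admissible subgroups are normal in $G$. They exist, because $B/\rr B$ has a closed complement in $M/\rr M$. Put
$$F=\sum_{K\text{ admissible}}f_{C(K)}\,(K)\neq0.$$
By Theorem~\ref{thm:partial} it is enough to show that $\partial F=0$.

Let $K$ be admissible and $C=C(K)$. Modulo $\rr^2M$ we have $\rr M=\rr K\cdot\theta(\rr B)=\rr K\cdot\theta(\rr C)=\rr K$. By Nakayama's lemma $\rr K=\rr M$, and so $\rr^2K=\rr^2M$.

Fix $i\in\{1,2\}$ and an open $L\lhd G$, and let $\mathcal S$ be the set of admissible $K\supset L$ with $K/L\cong C_p^i$. We must show that $\sum_{K\in\mathcal S}f_{C(K)}=0$, and we may assume $\mathcal S$ is nonempty. Then $L\supset\rr^2M$. The group $E=M/L$ is generated by an abelian subgroup $K/L$ and the central image $E_B$ of $B$, so it is a finite $G$-module. If $E_B=E$, the sum in question is the coefficient of $\theta^{-1}(L/\rr^2M)$ in $D_if$, which is zero.

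Suppose $E_B\neq E$. Fix $C$ such that $\mathcal S_C=\{K\in\mathcal S:C(K)=C\}$ is nonempty, and let $E_C$ be the image of $C$ in $E$. For $K\in\mathcal S_C$, the group $K/L$ maps onto $E/E_B\neq0$ with kernel $E_C$. So $\#E_C\leq p$, and therefore $\rr E_B=\rr E_C=0$. Also $E_B/E_C\cong B/C\neq0$.

The $p$-group $\Hom_G(E/E_B,E_B)$ acts on $E$ by the module automorphisms $x\mapsto x+\alpha(x)$. These fix $E_B$ pointwise, so they permute $\mathcal S_C$. Since $\rr E_B=0$ and $E/E_B\neq0$, some $\alpha$ has image not contained in $E_C$. Such an $\alpha$ moves every member of $\mathcal S_C$, because $K/L$ maps onto $E/E_B$ and meets $E_B$ in $E_C$. Thus $p$ divides $\#\mathcal S_C$ for every $C$, and the sum vanishes.
\end{proof}

We now produce relations. All representations below have finite image. For a character $\eta$ of $G$ of order $2$, the {\it sign representation} $\QQ_2(\eta)$ is the line on which $G$ acts through $\eta$.

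\begin{lem}\label{lem:slope}
Let $L$ be a lattice in a nontrivial irreducible $\QQ_p$-representation $V$ of $G$. Then $pL\subset IL$. Moreover $pL\subset I^2L$, unless $p=2$ and $V$ is a sign representation.
\end{lem}
\begin{proof}
Let $Q$ be the image of $G$ and let $g\in Q$ be central of order $p$. By Schur's lemma, $1+g+\cdots+g^{p-1}=0$ on $V$. So $pL=(g-1)^{p-1}L$. This proves the first claim, and the second for odd $p$. Let $p=2$. If $\Phi(Q)=1$, then $Q$ is elementary abelian and $V$ is a sign representation. Otherwise choose $g\in\Phi(Q)$. Then $(g-1)L\subset I^2L+2IL$, and $2IL\subset I^2L$ by the first claim.
\end{proof}

\begin{lem}\label{lem:odd}
Let $p$ be odd and let $V$ be a nontrivial irreducible representation. Then $\QQ_p\oplus V$ contains a lattice with a relation.
\end{lem}
\begin{proof}
Choose $0\neq y\in V$, and put $L=\ZZ_p[G]y$ and $B=\ZZ_p\oplus L$. For $a=1,2$ let $C(a)$ be the submodule generated by $(a,y)$. We have $IC(a)=IL$ and $I^2C(a)=I^2L\supset pL$. It follows that
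$$pC(a)+I^2C(a)=pB+I^2B\qquad\text{and}\qquad\rr C(a)=\rr B.$$
So $C(1)$ and $C(2)$ are the preimages of two distinct lines in $B/\rr B\cong\FF_p^2$. Each is cyclic, so its only maximal submodule is $\rr B$, and $D_1C(a)=\rr B$. Likewise $D_2C(a)$ is the sum of the submodules of index $p$ in $\rr B$ which contain $pB+I^2B$. Neither depends on $a$, so $C(1)-C(2)$ is a relation.
\end{proof}

\begin{lem}\label{lem:even}
Let $p=2$ and let $V_1,V_2$ be nontrivial irreducible representations, possibly isomorphic. Then $\QQ_2^2\oplus V_1\oplus V_2$ contains a lattice with a relation.
\end{lem}
\begin{proof}
Choose $0\neq y_i\in V_i$ and put $L_i=\ZZ_2[G]y_i$. Consider the following condition.
\begin{itemize}
\item[$(*)$] Possibly after interchanging the indices, $V_1=\QQ_2(\eta)$ and there is a module map $\pi\colon L_2\to\FF_2[G/\ker\eta]$ with $\pi(y_2)=1$.
\end{itemize}

{\it Case 1: $(*)$ fails.} Let $B=\ZZ_2^2\oplus L_1\oplus L_2$. Then $B/\rr B=X\oplus Y$, where $X=\FF_2^2$ and $Y=\FF_2y_1\oplus\FF_2y_2$. For each of the six isomorphisms $\alpha\colon X\to Y$, let $C_\alpha\subset B$ be the preimage of its graph, and put $f=\sum_\alpha C_\alpha$. Each $C_\alpha$ projects onto $\ZZ_2^2$ and onto $L_1\oplus L_2$. Thus $IC_\alpha=IL_1\oplus IL_2\supset2L_1\oplus2L_2$, and so $\rr C_\alpha=\rr B$. A vector $(v,w)$ with $v,w\neq0$ lies on exactly two graphs, which gives $D_1f=0$.

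Let $C_0$ occur in some $D_2C_\alpha$. If $C_0=\rr B$, its coefficient in $D_2f$ is $6$. Otherwise put $E=B/C_0$. Then $\rr E=\{0,c\}$ has order $2$, and $C_0+\rr B$ is the preimage of a line spanned by some $(v,w)$ with $v,w\neq0$. So exactly two of the modules, $C_\alpha$ and $C_\beta$, contain $C_0$. Write $w=w_1y_1+w_2y_2$ with $w_i\in\{0,1\}$, and regard this as an element of $E$. The group $C_\alpha/C_0$ is generated by $c$ and one further element $b$, and then $C_\beta/C_0$ is generated by $c$ and $b+w$. If $2w=0$ in $E$, both groups are elementary abelian and the coefficient of $C_0$ is $2$. It therefore suffices to show that $2w=0$.

In $E$ write $(g-1)y_i=\chi_i(g)c$ and $2y_i=q_ic$, where $\chi_i\colon G\to\FF_2$ is a character and $q_i\in\FF_2$. The element $w$ is congruent modulo $\rr E$ to an element of the image of $\ZZ_2^2$, so it is fixed by $G$. That is, $w_1\chi_1+w_2\chi_2=0$. Suppose $2w\neq0$, say $w_1q_1=1$ and $w_2q_2=0$. Since $I^2E=0$, Lemma~\ref{lem:slope} forces $V_1=\QQ_2(\eta)$ for some $\eta$, and then $\chi_1$ is $\eta$ written additively. Hence $w_2=1$, $\chi_2=\chi_1$ and $q_2=0$. The submodule of $E$ generated by $y_2$ is then $\FF_2[G/\ker\eta]$, contrary to the failure of $(*)$.

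\smallskip
{\it Case 2: $(*)$ holds.} Here $V_2$ is not a sign representation, so $2L_2\subset\rr^2L_2$. Inside $B_0=\ZZ_2\oplus\ZZ_2(\eta)\oplus L_2$ put
$$u=(1,1,y_2),\qquad z=(2,0,0),\qquad B=\ZZ_2[G]u+\ZZ_2z+\rr L_2.$$
Choose $\sigma\notin\ker\eta$. Then $2(\sigma+1)u=2z+2(\sigma+1)y_2$. Here $2(\sigma+1)\in\rr^2$ and $2(\sigma+1)y_2\in\rr^2(\rr L_2)$. Thus $\rr z=2\ZZ_2z\subset\rr^2B$.

On $\rr B_0=2\ZZ_2\oplus2\ZZ_2(\eta)\oplus\rr L_2$ define
$$\lambda(2a,2b,l)=a+b+\lambda'(l)\in\FF_2,\qquad\text{where }\pi(l)=\lambda'(l)(1+\sigma).$$
This functional kills $\rr^2B_0$, $2u$ and every $(g-1)u$, and hence it kills $\rr B$. As $\lambda(z)=1$, we get $z\notin\rr B$.

Let $f\neq0$ be the sum of the maximal submodules $C$ of $B$ with $z\notin C$. For each of these, $\rr B=\rr C+\rr z\subset\rr C+\rr^2B$, so $\rr C=\rr B$. If $C_0$ occurs in $D_iC$, then $C_0\supset\rr^2B\supset\rr z$. So $z$ spans a submodule of order $2$ in $B/C_0$, and the terms of $f$ which contain $C_0$ correspond to the complements of this submodule. These complements are all isomorphic to $C/C_0$, and their number $\#\Hom_G(C/C_0,\FF_2)$ is even. Hence $D_if=0$.
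\end{proof}

\subsection{Groups without torsion in $\W_G(\FF_p)$}

\begin{thm}\label{thm:abelian}
If $\W_G(\FF_p)$ has no $p$-torsion, then $G$ is torsion-free abelian.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:infinite}(b), $G^{\ab}$ is torsion-free. Assume that $G'\neq1$. Then $G$ is not procyclic, so $G^{\ab}$ has rank at least $2$.

For $N$ open and normal, $V(N)=N^{\ab}[1/p]$ is a semisimple $\QQ_p[G/N]$-module. If $N\subset M$ are open and normal, the transfer shows that the natural map identifies $V(M)$ with the $M$-coinvariants of $V(N)$. In particular $V(N)$ contains the trivial representation at least twice. Any lattice in $V(N)$ is isomorphic to a submodule of $N^{\ab}$: scale it so that its generators lift, and then kill the finite torsion subgroup of the module they generate by a further power of $p$. So by Theorem~\ref{thm:lift}, no lattice in $V(N)$ has a relation.

Fix $z\in G'\setminus\rr G'$. By Corollary~\ref{cor:infinite}(a), $z$ has nonzero image in $V(N_0)$ for some open normal $N_0\supset G'$. Its image in $V(G)$ is zero, so $V(N_0)$ has a nontrivial irreducible summand $V$. For odd $p$ this contradicts Lemma~\ref{lem:odd}.

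Thus $p=2$. By Lemma~\ref{lem:even}, for every open normal $N\subset N_0$ the module $V(N)$ is the direct sum of $V$ and a trivial module. Let $\Delta\supset N_0$ be the kernel of the action on $V$. The abelian group $G/\Delta$ acts faithfully and irreducibly on $V$, so it is cyclic. Let $t\in G$ map to a generator.

\smallskip
{\it The group $\Delta$ is torsion-free abelian.} Suppose $\Delta'\neq1$. By Corollary~\ref{cor:infinite}(a), some $a\in\Delta'$ has nonzero image in $V(N)$ for some $N=\Delta'U\subset N_0$. But $\Delta$ acts trivially on $V(N)$, so $V(N)\to V(\Delta)$ is an isomorphism, and it kills $a$. This contradiction shows that $\Delta$ is abelian. A nontrivial torsion element of $\Delta$ would now generate a nontrivial finite normal subgroup of $G$, which Corollary~\ref{cor:infinite}(a) also excludes.

Write $\Delta$ additively. Then $G'=(t-1)\Delta$ is torsion-free with $G'[1/2]\cong V$, so it is a lattice in $V$.

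\smallskip
{\it The index of $\Delta$ is $2$.} Suppose $t^2\notin\Delta$, and put $Z=G'\la t^2\ra$. Since $(t^2-1)\Delta=(t+1)G'\subset\rr G'$, the group $Z$ is central modulo $\rr G'$. So $\rr Z=(\rr G')\la t^4\ra$. As $t$ has infinite order in $G^{\ab}$, we get $\rr Z\cap G'=\rr G'$, and hence $z\notin\rr Z$. On the other hand, for every open normal $N\supset Z$ the group $N'$ contains $(t^2-1)G'$. This has finite index in $G'$, because $t^2-1$ is invertible on $V$. So $z$ has finite order in $N^{\ab}$, contradicting Corollary~\ref{cor:infinite}(a).

\smallskip
{\it The group $\Gamma$ of Section~\ref{sec:frame} is a direct factor of $G$.} We now know that $V$ is a sign representation, so $G'=\ZZ_2e$ with $e$ inverted by $t$. Choose $y\in\Delta$ with $(t-1)y=e$. Then $\Delta=\Delta^+\oplus\ZZ_2y$, where $\Delta^+=\ker(t-1)$ is central in $G$. The elements $s=t^2$ and $u=2y+e$ lie in $\Delta^+$, and we claim they are independent modulo $2\Delta^+$.

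Suppose $as+bu=2w$ with $a,b\in\{0,1\}$ and $w\in\Delta^+$. As $G^{\ab}$ is torsion-free, $at+by=w$ in $G^{\ab}$. Reducing modulo $\Delta$ gives $a=0$. Then $by\in\Delta^++G'=\Delta^+\oplus2\ZZ_2y$, so $b=0$. This proves the claim.

Since $\Delta^+$ is projective, a map $\Delta^+\to\FF_2^2$ taking $s,u$ to a basis lifts to a map $\Delta^+\to\ZZ_2^2$. Its kernel $G_2$ satisfies $\Delta^+=\ZZ_2s\oplus\ZZ_2u\oplus G_2$. Therefore $G=\la t,y\ra\times G_2$ with $\la t,y\ra\cong\Gamma$. By Theorem~\ref{thm:Gamma} and Lemma~\ref{lem:factor}, $\W_G(\FF_2)$ has $2$-torsion. This final contradiction shows that $G'=1$.
\end{proof}

\section{Reducedness of $\W_G(A)$}\label{sec:reduced}

It remains to treat torsion-free abelian groups. As in Miller's proof for $\ZZ_p^2$, we isolate one nonzero coordinate by two successive extremal choices. He minimizes first the level and then the size. We minimize the size and then maximize the exponent, which works in every rank.

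\begin{lem}\label{lem:detect}
Let $G\neq1$ be torsion-free abelian and $\mbf 0\neq\mbf a\in\W_G(k)$. Then $\mbf a^2\neq\mbf0$ and $p\mbf a\neq\mbf0$.
\end{lem}
\begin{proof}
Let $p^r$ be the least index of a subgroup $H$ with $a_H\neq0$. Among the subgroups of this index with nonzero coordinate, choose $H$ so that the exponent $p^e$ of $G/H$ is maximal. The group $G/H$ has a cyclic quotient of order $p^e$, so by projectivity there is a surjection $\chi\colon G\to\ZZ_p$ with $\chi(H)=p^e\ZZ_p$. Put
$$K=H\cap\chi^{-1}(p^{e+r+1}\ZZ_p).$$
Then $\nu(K)=[G:K]=p^{2r+1}$. Also $K+p^eG=H$, because $p^eG\subset H$ and $\chi(p^eG)=\chi(H)$.

If $H_1\supset K$ has index $p^r$ and $a_{H_1}\neq0$, then $H_1\supset K+p^eG=H$, so $H_1=H$. Since $\varphi_K(G/H_1)=[G:H_1]$ for all $H_1\supset K$, it follows that
$$\psi_K(\mbf a)\equiv p^r\big[a_H^{1/p^r}\big]\bmod p^{r+1}.$$
So $\psi_K(\mbf a)$ is $p^r$ times a unit of $\OO/p^{2r+2}\OO$. Neither its square nor its multiple by $p$ is zero.
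\end{proof}

\begin{thm}\label{thm:main}
For a nontrivial pro-$p$ group $G$ and a field $k$ of characteristic $p$, the following are equivalent.
\begin{enumerate}
\item[$(a)$] The ring $\W_G(k)$ is reduced.
\item[$(b)$] The ring $\W_G(k)$ has no $p$-torsion.
\item[$(c)$] The group $G$ is torsion-free abelian.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:detect}, (c) implies (a) and (b). If (c) fails, Theorem~\ref{thm:abelian} gives a nonzero element of the subring $\W_G(\FF_p)$ which is killed by $p$. Its square is zero by Lemma~\ref{lem:square}, so (a) and (b) both fail.
\end{proof}

\begin{thm}\label{thm:rings}
Let $G$ be a pro-$p$ group and $A$ a commutative ring. Then $\W_G(A)$ is reduced if and only if $A$ is reduced and either $A$ has no $p$-torsion or $G$ is torsion-free abelian.
\end{thm}
\begin{proof}
The map $\omega_G$ is injective and multiplicative, so $A$ is reduced if $\W_G(A)$ is. We may therefore assume that $A$ is reduced, and also that $G\neq1$.

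If $A$ has no $p$-torsion, the ghost components embed $\W_G(A)$ in a product of copies of $A$, so $\W_G(A)$ is reduced. Next suppose $G$ is torsion-free abelian. Embedding $A$ in a product of fields $k_i$ embeds $\W_G(A)$ in $\prod\W_G(k_i)$. Each factor is reduced, by the case just treated or by Theorem~\ref{thm:main}.

Finally, suppose $G$ is not torsion-free abelian and $0\neq a\in A$ satisfies $pa=0$. By Theorem~\ref{thm:main} there is a vector $\mbf x\in\W_G(\ZZ)$ with some coordinate $x_H$ prime to $p$, such that every coordinate of $\mbf x^2$ is divisible by $p$. Put $\mbf b=\omega_G(a)\mbf x\in\W_G(A)$. By (\ref{eq:teich}), $b_H=a^{[G:H]}x_H\neq0$, while $\mbf b^2=\omega_G(a^2)\mbf x^2=\mbf0$.
\end{proof}

\end{document}
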